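\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\maps}{\colon}
\newcommand{\Over}{/\!/}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}

\begin{document}
\title{A Field with $i$ Elements:\\ Groupoidification at Roots of Unity}
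\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Baez, Hoffnung and Walker asked for a useful generalization of groupoids
whose cardinalities are complex numbers that have not been inserted by
hand. We give one. A groupoid with a suitable action of the $\ell$-adic
integers has an essentially unique cardinality, and spans of such
groupoids degroupoidify to linear operators. Varieties over the
$\Z_\ell$-extension of a finite field then have cyclotomic integers as
cardinalities. For example, the union of the fields with $2^{5^n}$
elements has cardinality $\pm i$. We show that this value is dictated by
the field operations alone. More generally, we prove that an algebraic
extension of a finite field admits a complex cardinality obeying the rule
of double counting if and only if there is at most one prime that is not
the degree of an extension of it. If there is such a prime, other than the
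characteristic, then the cardinality of the field must be a root of unity
of an explicit order. As a result, the usual spans of flags and of short
exact sequences groupoidify Hecke algebras, and the positive parts of
simply-laced quantum groups, at every root of unity.
\end{abstract}

\section{Introduction}\label{intro}

In the program of groupoidification, developed by Baez, Hoffnung and
Walker \cite{BHW} following Baez and Dolan \cite{BD}, a matrix is regarded
as the shadow of a span of groupoids. Its entries are computed using
groupoid cardinality,
\begin{equation}\label{classical}
 |X| = \sum_{[x]} \frac{1}{|\Aut(x)|},
\end{equation}
so they are nonnegative real numbers. This has two costs. The amplitudes
of quantum mechanics are complex, and remain out of reach. And while Hecke
algebras and Hall algebras can be groupoidified using a field with $q$
elements, this works only when $q$ is a prime power. For the Jones
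representations of braid groups \cite{Jones}, and for the program of Crane
and Frenkel \cite{CF}, one wants $q$ to be a root of unity.

One response is to attach a phase to each object, as Morton does
\cite{Morton}. Kock and M{\o}ller \cite{KM} instead attach an element of a
finite abelian group and then apply a character. Baez, Hoffnung and Walker
ask for something more: a useful generalization of groupoids in which the
complex numbers appear of their own accord. They call this an `elusive
goal', and point to the work of Fiore and Leinster \cite{FL}, where
certain sets of trees behave like complex numbers, as evidence that it can
be reached.

Both problems would be solved by a field whose number of elements is a
root of unity. Consider
\[ K = \F_2 \cup \F_{2^5} \cup \F_{2^{25}} \cup \F_{2^{125}} \cup \cdots . \]
How many elements does this field have? Suppose we could count the points
of varieties over $K$, subject to the usual rules. Let $K_2$ and $K_4$ be
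the extensions of $K$ of degrees 2 and 4. The group
\[ T = K_4^\times / K_2^\times \]
is a projective line over $K_2$, so it should have $|K|^2+1$ elements. Now,
$K_4$ has no extension of degree 5, so every element of $T$ is a fifth
power. Moreover, $K_4$ contains the fifth roots of unity, while $K_2$ does
not. So the fifth power map from $T$ to itself is exactly five-to-one.
Hence $|T| = 5|T|$, and
\[ |K|^2 + 1 = 0 . \]
If we can count at all, this field has $\pm i$ elements.

In fact we can count. The finite fields making up $K$ have
$2, 32, 2^{25}, \dots$ elements, and
\[ 2^2 \equiv -1 \bmod 5, \qquad 32^2 \equiv -1 \bmod 25, \qquad
   (2^{25})^2 \equiv -1 \bmod 125 . \]
These numbers converge 5-adically to a square root of $-1$. They converge
because the Frobenius automorphism of $K$ divides it into orbits whose
sizes are higher and higher powers of 5. Every variety over $K$ inherits
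such a symmetry, as do the groupoids of flags and of quiver
representations over $K$. We call groupoids with this kind of symmetry
`$\ell$-groupoids', with $\ell=5$ in the present case. We shall see that
they have a theory of degroupoidification, and that in the algebraic
examples the resulting numbers lie in cyclotomic fields.

Our main theorem says exactly how far this phenomenon extends. Say that a
field `misses' a prime $\ell$ if it has no extension of degree $\ell$. We
prove that an algebraic extension of a finite field can be counted with
complex numbers \emph{if and only if it misses at most one prime}. If it
misses one prime, different from the characteristic, then every way of
counting makes its cardinality a root of unity, of an order determined by
the field. All orders occur.

Several ingredients come from earlier work. The sets with symmetry that we
use were studied by Dress and Siebeneicher \cite{DS}, and their
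$\ell$-adic cardinality is due to Kionke \cite{Kionke}. Ueki and Yoshizaki
\cite{UY} express limits of class numbers in $\Z_\ell$-towers in terms of
roots of unity, by the mechanism that we use in Proposition
\ref{cyclotomic}. To pass from sets to groupoids we adapt Leinster's
weightings \cite{Leinster}. It has long been known that a prime power $q$
acts as a root of unity if one works \emph{modulo} $\ell$. Dipper and James
\cite{DJ} use this for Hecke algebras, and McGerty \cite{McGerty} for Hall
algebras.

Our axioms for counting over a field are a linear version of the `strong
Euler characteristics' of Kraj\'{\i}\v{c}ek and Scanlon
\cite{Krajicek,KS}. Two extreme cases of our classification were
essentially known in that language. Johnson \cite{Johnson} constructed
such Euler characteristics on pseudofinite fields, which miss no prime,
and we use his theorem. On the other hand, the Kummer and Artin--Schreier
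maps rule them out on algebraically closed fields of positive
characteristic, which miss every prime \cite{KS,Morrow}. The nonreal
numbers appear between these extremes.

Two limitations should be stated at once. First, nothing distinguishes $i$
from $-i$, so our cardinalities are canonical only up to a single overall
Galois conjugation. Second, reversing a span does not conjugate the entries
of its matrix. We obtain complex amplitudes, but we do not groupoidify the
Hermitian adjoint.

Section \ref{degroupoidification} introduces $\ell$-groupoids and their
degroupoidification. Section \ref{versus} explains why the resulting
numbers are forced, and states the main theorem. Section
\ref{applications} applies the theory to the harmonic oscillator, Hecke
algebras and Hall algebras. The results of Sections
\ref{degroupoidification} and \ref{versus} are proved in Sections
\ref{spans} and \ref{properties}. Appendix \ref{appendix} lists the facts
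that we need about fields and curves.

\section{Degroupoidification}\label{degroupoidification}

Fix a prime $\ell$. We write $\#S$ for the ordinary number of elements of
a finite set $S$.

\begin{definition}
An {\bf $\ell$-set} is a set $X$ with permutations $F_n$, given for all
sufficiently large $n$, such that $F_{n+1} = F_n^\ell$, the fixed point set
$X_n$ of $F_n$ is finite, and $X = \bigcup_n X_n$. A {\bf map} of
$\ell$-sets is a function commuting with $F_n$ for all sufficiently large
$n$.
\end{definition}

Every finite set is an $\ell$-set. Finite coproducts, finite products and
pullbacks of $\ell$-sets are $\ell$-sets. In particular, so are the fibers
of any map.

\begin{definition}
A function $\psi \maps X \to \Q_\ell$ on an $\ell$-set is {\bf admissible}
if it is bounded and invariant under some $F_a$. Its {\bf sum} is
\[ \sum_{x \in X} \psi(x) = \lim_{n \to \infty} \sum_{x \in X_n} \psi(x). \]
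The {\bf cardinality} of $X$ is $|X| = \sum_{x \in X} 1 = \lim \# X_n$.
\end{definition}

The limit exists in $\Q_\ell$, since it is the sum of $\#O \cdot \psi(O)$
over the orbits $O$ of $F_a$. The size of each orbit is a power of $\ell$,
and there are finitely many orbits of each size, so the terms tend to zero.

\begin{example}\label{field}
\textup{
Let $q$ be a prime power not divisible by $\ell$, and let
\[ K = \F_{q^{\ell^\infty}} = \bigcup_n \F_{q^{\ell^n}}, \qquad
   F_n(x) = x^{q^{\ell^n}} . \]
Then $|K| = \lim q^{\ell^n}$ is the $(\ell-1)$st root of unity in $\Z_\ell$
congruent to $q$ modulo $\ell$. Its order $m$ is the order of $q$ modulo
$\ell$. Every $m \ge 1$ occurs: by Dirichlet's theorem we may choose an odd
prime $\ell \equiv 1 \bmod m$, and then a prime $q$ of order $m$ modulo
$\ell$.}
\end{example}

Any variety over this field $K$, and any morphism of varieties, is defined
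over a finite subfield. So its $K$-points form an $\ell$-set. While a
general $\ell$-set can have any $\ell$-adic integer as its cardinality,
these are much more special:

\begin{proposition*}
For every variety $X$ over $K = \F_{q^{\ell^\infty}}$, the cardinality
$|X(K)|$ is a cyclotomic integer.
\end{proposition*}
\begin{proof} See Proposition \ref{cyclotomic}. \end{proof}

\begin{definition}
An {\bf $\ell$-groupoid} is a groupoid whose objects and morphisms form
$\ell$-sets, in such a way that source, target, identity, inverse and
composition are maps of $\ell$-sets.
\end{definition}

Functors and natural transformations between $\ell$-groupoids are always
required to be maps of $\ell$-sets. The weak pullback of $\ell$-groupoids
is again one, since its objects and morphisms are built using pullbacks.
An $\ell$-groupoid may have infinitely many isomorphism classes, so we
need a substitute for Equation \ref{classical}. Write $\Mor(x,-)$ for the
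$\ell$-set of morphisms with source $x$.

\begin{definition}
A {\bf weighting} on an $\ell$-groupoid $X$ is an admissible function $w$
on its objects such that for every object $x$,
\[ \sum_{(g \maps x \to x') \,\in\, \Mor(x,-)} w(x') = 1 . \]
We call $X$ {\bf tame} if it has a weighting. Let $V(X)$ be the vector
space of admissible functions on the objects of $X$ that are constant on
isomorphism classes. For $X$ tame and $\psi \in V(X)$, put
\[ \int_X \psi = \sum_x w(x)\psi(x), \qquad |X| = \int_X 1 . \]
\end{definition}

\begin{proposition*}
These numbers do not depend on the weighting. If $X$ has finitely many
isomorphism classes, then it is tame if and only if $|\Aut(x)| \ne 0$ for
all $x$, and in this case $|X|$ is given by Equation \ref{classical}.
\end{proposition*}
\begin{proof} See Lemma \ref{weightings}. \end{proof}

So finite groupoids keep their usual cardinalities. For another example,
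let $G$ be a group in $\ell$-sets acting on an $\ell$-set $Z$, with
$|G| \neq 0$. The constant function $1/|G|$ is a weighting on the action
groupoid $Z \Over G$, so $|Z \Over G| = |Z|/|G|$.

Now consider a span of $\ell$-groupoids from $X$ to $Y$:
\[ Y \xleftarrow{\ \lambda\ } S \xrightarrow{\ \rho\ } X . \]
The {\bf weak fiber} $S/y$ over an object $y \in Y$ has as objects the
pairs $(s,\alpha)$ with $\alpha \maps \lambda(s) \to y$. A morphism
$(s,\alpha) \to (s',\alpha')$ is a morphism $f \maps s \to s'$ with
$\alpha' \lambda(f) = \alpha$.

\begin{definition}
The span $S$ is {\bf tame} if there is an admissible function $w$ on the
$\ell$-set of all pairs $(s,\alpha)$, with $\alpha \in \Mor(\lambda(s),-)$,
that restricts to a weighting on each weak fiber. In this case, for
$\psi \in V(X)$ we put
\[ (\widetilde S\psi)(y) = \int_{S/y} \psi \circ \rho . \]
\end{definition}

For finite groupoids this is the convention called `$\alpha = 1$' in
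\cite{BHW}.

\begin{theorem*}
A tame span $S$ from $X$ to $Y$ gives a linear operator
$\widetilde S \maps V(X) \to V(Y)$. Equivalent tame spans give the same
operator, and identity spans give identity operators. The composite $TS$
of tame spans, formed by weak pullback, is tame, and
$\widetilde{TS} = \widetilde T \widetilde S$.
\end{theorem*}
\begin{proof} See Theorem \ref{functor}. \end{proof}

It is immediate that the coproduct of two tame spans gives the sum of
their operators, and that multiplying the apex by a tame $\ell$-groupoid
$\Lambda$ multiplies the operator by $|\Lambda|$. The spans in our
applications are tame for the following reason, which applies even when
$|G|=0$.

\begin{proposition*}
Suppose the left leg of a span is the functor $Z \Over G \to Y \Over G$
induced by an equivariant map of $\ell$-sets $f \maps Z \to Y$. Then the
span is tame, and
\begin{equation}\label{pushforward}
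 (\widetilde S \psi)(y) = \sum_{z \in f^{-1}(y)} \psi(\rho(z)) .
\end{equation}
\end{proposition*}
\begin{proof} See Proposition \ref{action}. \end{proof}

\section{Counting versus Double Counting}\label{versus}

One might suspect that we have simply traded phases inserted by hand for
an $\ell$-adic limit inserted by hand. To settle this, we now forget the
limit, and ask what \emph{any} reasonable way of counting must give.

Degroupoidification rests on one principle. An object $Z$ over $Y$ defines
a function $y \mapsto |Z_y|$, where $Z_y$ is the fiber over $y$, and $|Z|$
is meant to be the sum of this function. For summation to be a well-defined
linear operation, we need the {\bf rule of double counting}: given maps
$Z_1, \dots, Z_r \to Y$ and numbers $c_1, \dots, c_r \in \C$,
\[ \sum_j c_j\, |(Z_j)_y| = 0 \ \text{ for every point } y \text{ of } Y
   \qquad \Longrightarrow \qquad \sum_j c_j\, |Z_j| = 0 . \]
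No continuity is involved in this rule. Still, it determines the
cardinality of $\ell$-sets:

\begin{theorem*}
Every complex-valued isomorphism invariant of $\ell$-sets that counts
finite sets correctly and obeys the rule of double counting has the form
$X \mapsto \iota(|X|)$ for some ring embedding $\iota \maps \Z_\ell \to \C$.
\end{theorem*}
\begin{proof} See Theorem \ref{unique}. \end{proof}

On cyclotomic numbers, any two embeddings differ by a Galois conjugation.
From now on we fix $\iota$ and regard cardinalities as complex numbers. In
Example \ref{field} we may choose $\iota$ so that $|K|$ is any desired
primitive $m$th root of unity.

A much stronger test is to forget the Frobenius symmetry as well, and allow
only the sets and maps of algebraic geometry. By a {\bf variety} over a
field $K$ we mean a quasi-projective $K$-scheme.

\begin{definition}
A {\bf cardinality on a field} $K$ assigns a number $|X| \in \C$ to each
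isomorphism class of varieties over $K$, in such a way that:
\begin{enumerate}
\item $|X| = \#X(K)$ when $X$ is empty or zero-dimensional;
\item the rule of double counting holds for morphisms of varieties, with
$y$ ranging over $Y(K)$.
\end{enumerate}
We write $|K|$ for the cardinality of the affine line.
\end{definition}

Here is our main theorem. Recall that $K$ {\bf misses} the prime $\ell$ if
it has no extension of degree $\ell$. Write $\mu_\ell$ for the group of
$\ell$th roots of unity.

\begin{thm}\label{main}
Let $K$ be an algebraic extension of $\F_p$. There is a cardinality on $K$
if and only if $K$ misses at most one prime. If $K$ misses $\ell$, then
every cardinality on $K$ has these properties:
\begin{enumerate}
\item If $\ell = p$, then $|K| = 0$.
\item If $\ell \ne p$, then $|K|$ is a primitive $m$th root of unity, where
$m = [K(\mu_\ell) : K]$.
\item The cardinality of every one-dimensional variety is a cyclotomic
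integer.
\end{enumerate}
\end{thm}

\begin{proof}
Parts 1 and 2 are Proposition \ref{forced}, and part 3 is Proposition
\ref{curves}. Nonexistence is Theorem \ref{twoprimes}, and existence is
Theorem \ref{existence}.
\end{proof}

In particular, if $q$ has order at least 3 modulo $\ell$, the field
$\F_{q^{\ell^\infty}}$ has a complex cardinality but \emph{no real one}. We
do not know whether its cardinality is unique up to Galois conjugation on
all varieties.

\section{Groupoidification}\label{applications}

We now return to the three applications in \cite{BHW}. Let $\zeta \in \C$
be any root of unity, say of order $m$. Choose $K = \F_{q^{\ell^\infty}}$
with $|K| = \zeta$ and $\ell$ odd, as in Example \ref{field}.

\subsection{The Harmonic Oscillator}

The oscillator is groupoidified by the groupoid of finite sets. We treat
this groupoid one component $1 \Over S_n$ at a time, and identify a
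function $\psi$ on $\N$ with the power series $\sum \psi(n) z^n/n!$. The
spans $A$ and $A^*$ of \cite{BHW}, which remove and adjoin one element,
give the operators $a = d/dz$ and $a^* = z$.

What was missing is time evolution. Let $U$ be the span whose apex is the
groupoid of finite sets with elements colored by elements of $K$, and
whose legs both forget the colors:
\[ 1 \Over S_n \longleftarrow K^n \Over S_n \longrightarrow 1 \Over S_n . \]
By Equation \ref{pushforward}, $\widetilde U z^n = \zeta^n z^n$. Writing
$\zeta = e^{-it}$, we see that $\widetilde U = e^{-itH}$, where $H = a^*a$
is the Hamiltonian. So the oscillator evolves through any rational
fraction of its period by coloring its quanta. The equation
$\widetilde U a^* = \zeta a^* \widetilde U$ just says that a new element
needs a color. When $|K| = i$, the span $K \times A^* + K^3 \times A$
gives the momentum operator $i(a^* - a)$.

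More generally, when $m \ge 2$ we have $-1 = \zeta + \dots + \zeta^{m-1}$.
Every element of $\Q(\zeta)$ is then the cardinality of a finite coproduct
of groupoids $K^j \times (1 \Over G)$ with $G$ finite. So every finite
matrix over $\Q(\zeta)$ comes from a tame span.

\subsection{Hecke Algebras}

Let $D$ be a Dynkin diagram with Weyl group $W$. The Hecke algebra
$H(D,\zeta)$ has a generator $\sigma_d$ for each dot of $D$, subject to the
braid relations and $\sigma_d^2 = (\zeta-1)\sigma_d + \zeta$. Let $G$ be
the group of $K$-points of the corresponding split simply connected group,
and let $X = G/B$ be its set of flags. Consider the span
\begin{equation}\label{heckespan}
 X^2 \Over G \longleftarrow X^3 \Over G \longrightarrow
 (X^2 \Over G) \times (X^2 \Over G)
\end{equation}
sending $(x,y,z)$ to $(x,z)$ on the left and to $((x,y),(y,z))$ on the
right. This is the multiplication span of \cite{BHW}, with only the field
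changed.

\begin{thm}
The span \eqref{heckespan} is tame, and its matrix is that of
multiplication in the standard basis of $H(D,\zeta)$.
\end{thm}

\begin{proof}
Over every field, the Bruhat decomposition divides pairs of flags into
orbits $O_w$, one for each $w \in W$. Choose $(x,z) \in O_w$ defined over
$\F_q$. By Equation \ref{pushforward}, the matrix entries are the
cardinalities of the $\ell$-sets
\[ \{ y \in X : (x,y) \in O_u,\ (y,z) \in O_v \} . \]
By Iwahori's theorem \cite{Iwahori}, the corresponding set over a finite
field $\F_r$ has $c_{uv}^w(r)$ elements, where the polynomials $c_{uv}^w$
are the structure constants of the generic Hecke algebra. So our matrix
entry is $\lim c_{uv}^w(q^{\ell^n}) = c_{uv}^w(\zeta)$.
\end{proof}

For example, take $D = A_2$ and $|K| = i$. A line in the projective plane
has $1+i$ points. So there are $i$ ways to change the point of a flag, and
the span $P$ that does this satisfies
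\[ \widetilde P^{\,2} = (i-1) \widetilde P + i . \]
The Yang--Baxter isomorphism $PLP \cong LPL$ constructed in \cite{BHW},
where $L$ changes the line of a flag, uses only the incidence axioms. It is
therefore available over $K$, and gives a bijective proof of the
Yang--Baxter equation at every root of unity.

\subsection{Hall Algebras}

Let $Q$ be a quiver whose graph is a simply-laced Dynkin diagram, with Lie
algebra $\mathfrak g$. For a dimension vector $d$, let $R_d$ be the vector
space of representations of $Q$ on the spaces $K^{d_i}$. Let
$G_d = \prod_i \mathrm{GL}(d_i,K)$ and $X_d = R_d \Over G_d$. For
$d = d' + d''$, let $Z$ be the set of pairs $(E,N)$, where $E \in R_d$ and
$N$ is a subrepresentation of dimension $d''$. Then $Z \Over G_d$ is
equivalent to the groupoid of short exact sequences with these dimensions,
and we have a span
\begin{equation}\label{hallspan}
 X_d \longleftarrow Z \Over G_d \longrightarrow X_{d'} \times X_{d''}
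\end{equation}
sending $(E,N)$ to $E$ and to $(E/N,N)$. Here we give $N$ its reduced
echelon basis and $E/N$ the basis of complementary standard vectors. These
choices commute with Frobenius, so this is a span of $\ell$-groupoids.

To obtain the quantum group itself we need a twist. Let $v$ be any root of
unity, choose $k = \F_{q^{\ell^\infty}}$ with $|k| = v$ and $\ell$ odd, and
take $K$ to be the quadratic extension of $k$. Then $\zeta = |K| = v^2$.
Put
\[ \Lambda = k^{a} \times (1 \Over k^{b}), \qquad
   a = \sum_i d'_i d''_i, \qquad b = \sum_{i \to j} d'_i d''_j . \]

\begin{thm}
The spans \eqref{hallspan} are tame, and their matrices give the product
of the generic Hall algebra of $Q$ specialized at $\zeta$. After their
apexes are multiplied by $\Lambda$, they give the product of Lusztig's
divided power algebra $U_v^+\mathfrak g$.
\end{thm}

\begin{proof}
By Gabriel's theorem, representations of $Q$ over any field are classified
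by multisets of positive roots, compatibly with field extensions. By
Equation \ref{pushforward}, the coefficient of $[E]$ in $[M] \cdot [N]$ is
the cardinality of
\[ \{ N' \subseteq E : N' \cong N,\ E/N' \cong M \} , \]
where we may take $E$ defined over the prime field. Ringel \cite{Ringel}
proved that over a finite field $\F_r$ this set has $h_{MN}^E(r)$ elements,
for a polynomial $h_{MN}^E$ independent of the field. These polynomials
define the generic Hall algebra, and passing to the limit gives
$h_{MN}^E(\zeta)$.

Next, $|\Lambda| = v^{a-b}$, and $a-b$ is the Euler form
$\langle d',d'' \rangle$. For an indeterminate $\nu$, the
$\Z[\nu,\nu^{-1}]$-algebra with structure constants
$\nu^{\langle d',d''\rangle} h_{MN}^E(\nu^2)$ is Lusztig's integral form of
the positive part of the quantum group \cite{Ringel2,DDPW}. Now set
$\nu = v$.
\end{proof}

Some features of quantum groups at roots of unity now become statements
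about counting. For example, if $m \ge 2$ then the generators satisfy
$E_i^m = 0$. The reason is that the number of complete flags in $K^m$ is
zero, and this in turn holds because $\PP^{m-1}$ has
$1 + \zeta + \dots + \zeta^{m-1} = 0$ points.

\section{Degroupoidifying a Span of $\ell$-Groupoids}\label{spans}

\subsection{Sums and Weightings}

Everything in this section follows from a Fubini theorem.

\begin{lemma}\label{fubini}
Let $f \maps X \to Y$ be a map of $\ell$-sets and let $\psi$ be admissible
on $X$. Then $f_!\psi(y) = \sum_{x \in f^{-1}(y)} \psi(x)$ is admissible on
$Y$, and
\[ \sum_{y \in Y} f_!\psi(y) = \sum_{x \in X} \psi(x) . \]
\end{lemma}

\begin{proof}
Choose $a$ so that $F_a$ commutes with $f$ and preserves $\psi$. Let $O$ be
an orbit of $F_a$ in $X$, and let $y \in f(O)$. Then $O \cap f^{-1}(y)$ is
one orbit of the stabilizer of $y$, and has size $\#O / \#f(O)$. Thus
\[ f_!\psi(y) = \sum_{O \,:\, y \in f(O)} \frac{\#O}{\#f(O)}\, \psi(O) . \]
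This function is invariant under $F_a$, and it has the same bound as $\psi$
by the ultrametric inequality. Its sum over $Y$ is a regrouping of
$\sum_O \#O \cdot \psi(O)$. A series in $\Q_\ell$ whose terms tend to zero
may be regrouped freely.
\end{proof}

\begin{lemma}\label{weightings}
Let $X$ be an $\ell$-groupoid.
\begin{enumerate}
\item If $X$ is tame, $\int_X \psi$ is independent of the weighting.
\item If $X$ is tame and the functor $\Phi \maps X \to X'$ is an
equivalence of the underlying groupoids, then $X'$ is tame and
$\int_{X'} \psi = \int_X \psi \circ \Phi$.
\item If $X$ has finitely many isomorphism classes, it is tame if and only
if every $|\Aut(x)|$ is nonzero, and then $|X| = \sum_{[x]} 1/|\Aut(x)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, let $w$ and $w'$ be weightings. Sum $w(x)w'(x')\psi(x)$ over
all morphisms $g \maps x \to x'$. Grouping by the source gives
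$\sum_x w(x)\psi(x)$, by Lemma \ref{fubini}. Since $\psi(x) = \psi(x')$,
inverting $g$ interchanges the roles of $w$ and $w'$.

For part 2, it suffices by Lemma \ref{fubini} to show that $\Phi_! w$ is a
weighting. Its sum over $\Mor(y,-)$ is the sum of $w(x)$ over all pairs
$(x,\ g \maps y \to \Phi(x))$. Choose an isomorphism $y \cong \Phi(x_0)$.
Since $\Phi$ is full and faithful, this identifies the $\ell$-set of such
pairs with $\Mor(x_0,-)$. So the sum is 1.

For part 3, grouping by the target shows that any weighting satisfies
\[ |\Aut(x)| \sum_{x' \cong x} w(x') = 1 . \]
So $|\Aut(x)| \ne 0$. Conversely, if these numbers are nonzero, choose one
object $x$ in each class. Setting $w(x) = 1/|\Aut(x)|$ on these objects,
and $w = 0$ elsewhere, gives a weighting with the required sum.
\end{proof}

\subsection{Functoriality}

\begin{thm}\label{functor}
The assignments $X \mapsto V(X)$ and $S \mapsto \widetilde S$ define a
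functor from $\ell$-groupoids and equivalence classes of tame spans to
vector spaces and linear operators.
\end{thm}

\begin{proof}
The function $\widetilde S\psi$ is admissible by Lemma \ref{fubini}.
Isomorphic objects of $Y$ have isomorphic weak fibers, and equivalent spans
have equivalent weak fibers. So Lemma \ref{weightings} shows that
$\widetilde S\psi$ lies in $V(Y)$ and depends only on the equivalence class
of $S$. For an identity span, let $w(s,\alpha)$ be 1 when $\alpha$ is an
identity morphism and 0 otherwise. This is a weighting on each weak fiber,
and it gives the identity operator.

Now let $S$ and $T$ be tame spans from $X$ to $Y$ and from $Y$ to $Z$, with
functions $w_S$ and $w_T$. An object of the weak fiber $TS/z$ is a
quadruple
\[ (t,\ \alpha \maps \lambda_T(t) \to z,\ s,\
    \beta \maps \lambda_S(s) \to \rho_T(t)) . \]
Give it the weight $w_T(t,\alpha)\, w_S(s,\beta)$. This is an admissible
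function. A morphism out of this object is an arbitrary pair
$g \maps t \to t'$, $f \maps s \to s'$, and its target has weight
\[ w_T\bigl(t',\ \alpha\, \lambda_T(g)^{-1}\bigr)\;
   w_S\bigl(s',\ \rho_T(g)\, \beta\, \lambda_S(f)^{-1}\bigr) . \]
For fixed $g$, the second factor sums to 1 over $f$, because $w_S$ is a
weighting on $S/\rho_T(t')$. The first factor then sums to 1 over $g$. So
$TS$ is tame, and by Lemma \ref{fubini},
\[ (\widetilde{TS}\psi)(z) = \sum_{(t,\alpha) \in T/z} w_T(t,\alpha)
   \sum_{(s,\beta) \in S/\rho_T(t)} w_S(s,\beta)\, \psi(\rho_S(s))
   = (\widetilde T \widetilde S \psi)(z) . \qedhere \]
\end{proof}

\begin{proposition}\label{action}
A span whose left leg is induced by a $G$-equivariant map of $\ell$-sets
$f \maps Z \to Y$ is tame, and obeys Equation \ref{pushforward}.
\end{proposition}

\begin{proof}
An object of the weak fiber over $y$ is a pair $(z,g)$ with $g f(z) = y$.
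Give it weight 1 if $g = 1$, and 0 otherwise. Exactly one morphism out of
$(z,g)$ ends at an object of weight 1, namely $g$ itself. So this is a
weighting, and the formula follows.
\end{proof}

\section{Properties of Cardinalities}\label{properties}

\subsection{Uniqueness and Algebraicity}

The rule of double counting has three consequences that we use constantly,
both for $\ell$-sets and for varieties. If all fibers of $Z \to Y$ have
cardinality $c$, then $|Z| = c|Y|$. In particular,
$|X \times Y| = |X||Y|$. And if $Y$ is the disjoint union of $Y_1$ and
$Y_2$, then $|Y| = |Y_1| + |Y_2|$. Each follows by including the identity
of $Y$ among the maps $Z_j \to Y$.

\begin{thm}\label{unique}
Let $\phi$ be a complex-valued isomorphism invariant of $\ell$-sets that
counts finite sets correctly and obeys the rule of double counting. Then
$\phi(X) = \iota(|X|)$ for a ring embedding $\iota \maps \Z_\ell \to \C$.
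\end{thm}

\begin{proof}
Fix $a$, and consider $\ell$-sets on which $F_a$ is given. Such a set is
determined by the series $e(t) = \sum e_n t^n \in \N[[t]]$, where $e_n$ is
the number of orbits of size $\ell^n$. Its cardinality is $e(\ell)$. Since
$\phi$ is additive, it extends to a group homomorphism
$\Phi \maps \Z[[t]] \to \C$.

Replacing each orbit by an orbit $\ell$ times as long gives a map from the
set with series $t\,e(t)$ to the set with series $e(t)$, and all its fibers
have $\ell$ elements. So $\Phi(te) = \ell\,\Phi(e)$. Hence $\Phi$ factors
through $\Z[[t]]/(t-\ell) \cong \Z_\ell$, giving an additive map $\iota$
with $\phi(X) = \iota(|X|)$.

Every $\ell$-adic integer has the form $e(\ell)$ with $e \in \N[[t]]$. It
follows that $\iota$ is unchanged when $a$ is increased, and that $\iota$
is multiplicative, since $\phi$ and $|\cdot|$ both are. Finally, every
nonzero ideal of $\Z_\ell$ contains a power of $\ell$, so $\iota$ is
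injective.
\end{proof}

\begin{proposition}\label{cyclotomic}
For every variety $X$ over $K = \F_{q^{\ell^\infty}}$, the cardinality of
the $\ell$-set $X(K)$ is an integer linear combination of roots of unity.
\end{proposition}

\begin{proof}
Let $X$ be defined over $\F_r$, with $r = q^{\ell^a}$. By Dwork's theorem
\cite{Dwork} its zeta function is rational, so there are finitely many
algebraic integers $\alpha_j$ and signs $\epsilon_j$ with
\[ \#X(\F_{r^n}) = \sum_j \epsilon_j \alpha_j^n \qquad (n \ge 1) . \]
Put the $\alpha_j$ in a finite extension of $\Q_\ell$ whose residue field
has $\ell^f$ elements. As $n \to \infty$, the power $\alpha_j^{\ell^{fn}}$
tends to 0 if $\alpha_j$ is not a unit. Otherwise it tends to the
Teichm\"uller representative of $\alpha_j$, which is a root of unity.
\end{proof}

\subsection{The Number of Elements of a Field}

In this subsection and the next two, $K$ is an algebraic extension of
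$\F_p$ missing at least one prime, and $|\cdot|$ is an \emph{arbitrary}
cardinality on $K$. Put $\zeta = |K|$. We write $K_n$ for the extension of
degree $n$, when it exists, and $\Res$ for Weil restriction to $K$.

A variety with no $K$-points has cardinality 0, by double counting for its
identity map. By additivity, a variety with finitely many $K$-points has
their number as its cardinality. So a morphism that is bijective on
$K$-points preserves cardinality. Decomposing projective space into affine
cells, we obtain
\begin{equation}\label{projective}
 |\Res\, \PP^r_{K_d}| = 1 + \zeta^d + \dots + \zeta^{dr} .
\end{equation}

\begin{lemma}\label{vanishing}
Suppose $K$ misses $\ell$. Let $A$ be a connected commutative algebraic
group over $K$, and let $f \maps A \to A$ be a separable isogeny whose
degree is a power of $\ell$. If the kernel of $f$ has a nonzero $K$-point,
then $|A| = 0$.
\end{lemma}

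\begin{proof}
The absolute Galois group of $K$ has order prime to $\ell$ by Fact
\ref{galois}, so $H^1(K, \ker f) = 0$. Hence $f$ is surjective on
$K$-points, and each fiber has $c = \#(\ker f)(K)$ of them. Thus
$|A| = c|A|$ with $c > 1$.
\end{proof}

\begin{proposition}\label{forced}
If $K$ misses $p$, then $\zeta = 0$. If $K$ misses $\ell \ne p$, then
$\zeta$ is a primitive $m$th root of unity, where $m = [K(\mu_\ell):K]$.
\end{proposition}

\begin{proof}
For the first statement, apply Lemma \ref{vanishing} to the additive group
and the map $x \mapsto x^p - x$.

For the second, let $T_n$ be the Weil restriction of the multiplicative
group from $K_n$. It is an open subvariety of affine $n$-space whose
complement has just one $K$-point, so $|T_n| = \zeta^n - 1$. The group
$T_m(K) = K_m^\times$ has an element of order $\ell$. Applying Lemma
\ref{vanishing} to the $\ell$th power map gives $\zeta^m = 1$.

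Now let $d$ be a proper divisor of $m$. By Hilbert's Theorem 90, the torus
$T_m/T_d$ has $K_m^\times / K_d^\times$ as its group of $K$-points. This
group has an element of order $\ell$, since $\mu_\ell \not\subset K_d$. So
$|T_m/T_d| = 0$. On the other hand, sending an element of $K_m^\times$ to
the $K_d$-line it spans defines a morphism
\[ T_m/T_d \longrightarrow \Res\, \PP^{m/d-1}_{K_d} \]
that is bijective on $K$-points. By Equation \ref{projective},
$1 + \zeta^d + \dots + \zeta^{m-d} = 0$. Therefore $\zeta^d \ne 1$.
\end{proof}

Since $m$ divides $\ell - 1$, we have $\zeta^\ell = \zeta$ in both cases.

\subsection{Curves}

Let $C$ be a smooth, projective, geometrically connected curve over $K$, of
genus $g \ge 1$, with Jacobian $J$. Choose a point $o \in C(K)$, using Fact
\ref{pac}. We shall study the zeta function of $C$ by the Riemann--Roch
argument that Kapranov used for motivic measures \cite{Kapranov}. But $|J|$
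may vanish, and then summing over $J$ loses information that we need. So
we let the coefficients of the zeta function be functions on $J(K)$.

A variety $Z$ over $J$ defines a function $[Z]$ on $J(K)$, namely
$y \mapsto |Z_y|$. Let $\mathcal A$ be the complex vector space spanned by
these functions. Put
\[ \varepsilon[Z] = |Z|, \qquad [Z] * [Z'] = [Z \times Z'] , \]
where $Z \times Z'$ maps to $J$ by addition. Double counting shows that
$\varepsilon$ is well defined. It also shows that $*$ is well defined,
since $(Z \times Z')_y$ maps to $J$ through its first factor, with fiber
$Z_x \times Z'_{y-x}$ over $x$. So $\mathcal A$ is a commutative algebra
and $\varepsilon \maps \mathcal A \to \C$ is a homomorphism. The constant
function $\one = [J]$, which is not the unit, is nonzero and satisfies
\begin{equation}\label{absorb}
 \one * f = \varepsilon(f)\, \one .
\end{equation}

Map $\Sym^n C$ to $J$ by $D \mapsto D - no$, and put
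\[ s_n = [\Sym^n C], \qquad
   \mathcal Z(t) = \sum_{n \ge 0} s_n t^n \in \mathcal A[[t]] . \]
For $k \ge 1$, let $k'$ be the largest divisor of $k$ that is divisible by
no prime missed by $K$. Map $\Res\, C_{K_{k'}}$ to $\Sym^k C$, and hence to
$J$, by
\[ x \longmapsto \frac{k}{k'} \sum_{\sigma \in \Gal(K_{k'}/K)} \sigma x . \]
Let $b_k \in \mathcal A$ be the resulting function.

\begin{lemma}\label{newton}
$\mathcal Z(t) = \exp \bigl( \sum_{k \ge 1} b_k t^k / k \bigr)$.
\end{lemma}

\begin{proof}
We must show that $n s_n = \sum_{k=1}^n b_k * s_{n-k}$. Adding divisors
gives a morphism over $J$,
\[ \coprod_{k=1}^n \Res\, C_{K_{k'}} \times \Sym^{n-k} C
   \longrightarrow \Sym^n C . \]
It suffices to show that the fiber over each $K$-point
$D = \sum_P e_P P$ has exactly $n$ points over $K$. Let $P$ be a closed
point of degree $d$. Then $d$ divides $k'$ if and only if it divides $k$.
In this case there are $d$ points of $C(K_{k'})$ over $P$, and each maps to
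the divisor $(k/d)P$. This divisor is at most $D$ for exactly $e_P$ values
of $k$. So the fiber has $\sum_P e_P \deg P = n$ points.
\end{proof}

\begin{proposition}\label{curves}
There are complex numbers $\alpha_1, \dots, \alpha_{2g}$ such that
\[ \varepsilon \mathcal Z(t) =
   \frac{\prod_j (1 - \alpha_j t)}{(1-t)(1-\zeta t)} . \]
For each prime $\ell$ missed by $K$, the multiset of the $\alpha_j$ is
invariant under taking $\ell$th powers. Every one-dimensional variety has a
cyclotomic integer as its cardinality.
\end{proposition}

\begin{proof}
For $n > 2g-2$, the fibers of $\Sym^n C \to J$ over $K$-points are copies
of $\PP^{n-g}$. So
\begin{equation}\label{stable}
 s_n = (1 + \zeta + \dots + \zeta^{n-g})\, \one \qquad (n > 2g-2) .
\end{equation}
It follows that $(1-t)(1-\zeta t)\, \varepsilon\mathcal Z(t)$ is a
polynomial of degree at most $2g$, with constant term 1. This gives the
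first statement. By Lemma \ref{newton},
\[ \varepsilon(b_k) = 1 + \zeta^k - \sum_j \alpha_j^k . \]
Since $(\ell k)' = k'$, we have $\varepsilon(b_{\ell k}) = \varepsilon(b_k)$.
Since $\zeta^\ell = \zeta$, the multisets $\{\alpha_j^\ell\}$ and
$\{\alpha_j\}$ have the same power sums, and are therefore equal.

So each $\alpha_j$ is zero or a root of unity, and $|C| = \varepsilon(b_1)$
is a cyclotomic integer. The same holds for $\PP^1$, which by Fact
\ref{pac} is the only curve of genus zero. Up to finitely many $K$-points,
any reduced one-dimensional variety is a disjoint union of such curves,
since an irreducible curve that is not geometrically irreducible has only
finitely many $K$-points. Passing to the reduced variety does not change
the cardinality.
\end{proof}

\subsection{Two Missing Primes}

Each missing prime imposes its own conditions on the zeta function of a
curve. We now choose a curve whose genus is too small to satisfy two sets
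of conditions at once.

\begin{thm}\label{twoprimes}
An algebraic extension of $\F_p$ that misses two primes has no cardinality.
\end{thm}

\begin{proof}
Suppose $K$ has a cardinality and misses the distinct primes $\ell$ and
$\ell'$. Since 0 is not a root of unity, Proposition \ref{forced} shows
that $K$ does not miss $p$.

A finite extension of $K$ misses the same primes. It also inherits a
cardinality $X \mapsto |\Res\, X|$, because Weil restriction commutes with
taking fibers. So we may assume $\mu_{\ell\ell'} \subset K$. Then
$\zeta = 1$ by Proposition \ref{forced}. Let $L = K_p$.

\medskip\noindent
\emph{Choosing the curve.}
If $p = 2$, put $g=1$ and $\gamma = -1 \in \Sp_2(\F_\ell)$. If $p$ is odd,
let $2g$ be the order of the subgroup of $\F_p^\times$ generated by $\ell$
and $-1$. Then $\Sp_{2g}(\F_\ell)$ again has an element $\gamma$ of order
$p$ with no nonzero fixed vector. To see this, let $E = \F_\ell(\mu_p)$,
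with $\mu_p$ acting by multiplication. If $-1$ is not a power of $\ell$
modulo $p$, then $\dim E = g$, and we use the sum of $E$ and its dual.
Otherwise $\dim E = 2g$, and $E$ has a field involution $x \mapsto \bar x$
that inverts $\mu_p$. In this case we use the invariant symplectic form
$\Tr_{E/\F_\ell}(c x \bar y)$, where $\bar c = -c \ne 0$.

By Fact \ref{level} there is a curve $C$ of genus $g$ over $K$ such that
$J[\ell'] \subset J(K)$ and $J[\ell] \subset J(L)$, with a generator of
$\Gal(L/K)$ acting on $J[\ell]$ as $\gamma$. Applying Lemma
\ref{vanishing} to multiplication by $\ell'$, we get
\[ |J| = 0 . \]
Let $A$ be the kernel of the trace map $\Res\, J_L \to J$. Over the
algebraic closure it becomes $J^{p-1}$, so it is an abelian variety. Since
$\gamma - 1$ is invertible, we have $1 + \gamma + \dots + \gamma^{p-1} = 0$,
and thus $J[\ell] \subset A(K)$. Applying Lemma \ref{vanishing} to
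multiplication by $\ell$, we get
\[ |A| = 0 . \]

\medskip\noindent
\emph{Consequences of $|J|=0$.}
By Equation \ref{stable}, $Q(t) = \varepsilon\mathcal Z(t)$ is a polynomial
of degree at most $2g-2$, with $Q(0) = 1$. Since $\zeta = 1$, the value
$s_n(y)$ is the dimension of the space of sections of the divisor class
$y + no$. Let $\kappa \in J(K)$ be the canonical class minus $(2g-2)o$. The
Riemann--Roch theorem says
\[ s_n(y) - s_{2g-2-n}(\kappa - y) = n - g + 1 \qquad (0 \le n \le 2g-2) . \]
By double counting,
\[ |\Sym^n C| - |\Sym^{2g-2-n} C| = (n-g+1)|J| = 0 . \]
So $Q$ is palindromic, and its set of roots is closed under inversion. By
Proposition \ref{curves}, the set of roots of $(1-t)^2 Q(t)$ is closed
under taking $\ell$th powers.

\medskip\noindent
\emph{Consequences of $|A|=0$.}
Let $s'_n \in \mathcal A$ be the function defined by the composite
\[ \Res\, \Sym^n C_L \longrightarrow \Res\, J_L \longrightarrow J , \]
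and let $\mathcal Z'(t) = \sum s'_n t^n$. For $n > 2g-2$, the fibers of the
first map all have cardinality $n-g+1$, by Equation \ref{projective}. The
fibers of the second are torsors for $A$. They have $K$-points by Fact
\ref{pac}, so they are isomorphic to $A$. Hence $s'_n = 0$ for $n > 2g-2$,
and $\mathcal Z'(t)$ is a polynomial.

The count in the proof of Lemma \ref{newton} applies equally over $L$. The
extension of $L$ of degree $k'$ is $K_{pk'} = K_{(pk)'}$, so after taking
the trace to $J$ the function $b_k$ is replaced by $b_{pk}$. Therefore
\[ \mathcal Z'(t^p) = \exp \Bigl( \sum_{k \ge 1} b_{pk} t^{pk}/k \Bigr)
   = \prod_{\omega^p = 1} \mathcal Z(\omega t) , \]
where $\omega$ runs over the complex $p$th roots of unity.

By Equation \ref{stable} we may write $\mathcal Z(t) = R(t) + h(t)\one$,
where $R(t) \in \mathcal A[t]$ and
\[ h(t) = \sum_{n \ge 0} (n-g+1)\, t^n = \frac{1}{(1-t)^2} - \frac{g}{1-t} . \]
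Since $\varepsilon(\one) = |J| = 0$, we have $\varepsilon R = Q$. Equation
\ref{absorb} gives $\one * \one = 0$ and $\one * R = Q\,\one$. Thus
\[ \mathcal Z'(t^p) = \prod_\omega R(\omega t) +
   \Bigl( \sum_\omega h(\omega t) \prod_{\omega' \ne \omega} Q(\omega' t)
   \Bigr) \one . \]
As $\one \ne 0$, the expression in parentheses must be a polynomial. Only
the term with $\omega = 1$ can have a pole at $t = 1$, and the coefficient
of $(1-t)^{-2}$ in that term is $\prod_{\omega' \ne 1} Q(\omega')$. So $Q$
vanishes at a primitive $p$th root of unity.

\medskip\noindent
\emph{The contradiction.}
If $p = 2$ then $Q = 1$, so this is impossible. If $p$ is odd, then by
taking $\ell$th powers and inverses of this root we obtain $2g$ distinct
primitive $p$th roots of unity, all roots of $Q$. But $Q$ is a nonzero
polynomial of degree at most $2g-2$.
\end{proof}

\subsection{Existence}

For $K = \F_{q^{\ell^\infty}}$, Lemma \ref{fubini} already provides a
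cardinality. To treat the remaining fields, we replace the finite field at
the bottom of the tower by a pseudofinite one.

\begin{thm}\label{existence}
An algebraic extension $K$ of $\F_p$ that misses at most one prime has a
cardinality.
\end{thm}

\begin{proof}
If $K$ misses no prime, let $k = K$ and let $\ell$ be any prime. If $K$
misses just $\ell$, let $k$ be the union of the finite subfields of $K$
whose degree over $\F_p$ is prime to $\ell$, so that
$K = \bigcup_n k_{\ell^n}$. In both cases $k$ misses no prime. Let $\chi$
be as in Fact \ref{johnson}.

Call a $\Z_\ell$-valued function on a definable set \emph{continuous} if
its reduction modulo each $\ell^s$ has definable level sets. Summing its
values against $\chi$ of these level sets, and letting $s \to \infty$,
defines a $\Z_\ell$-linear integral. By Fact \ref{johnson}, for any
definable map $Z \to Y$ the function $y \mapsto \chi(Z_y)$ is continuous,
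and its integral is $\chi(Z)$.

We shall define a $\Z_\ell$-valued cardinality and then embed $\Q_\ell$ in
$\C$. Expanding the coefficients $c_j$ in a basis of $\C$ over $\Q_\ell$
and clearing denominators, we see that it is enough to check double
counting for $c_j \in \Z_\ell$. If $K = k$ we take $|X| = \chi(X(K))$, and
double counting follows from linearity of the integral.

Suppose instead that $K$ misses $\ell$. Let $X$ be a variety defined over
$k_{\ell^a}$. For $n \ge a$, the set $X_n = X(k_{\ell^n})$ is definable in
$k$, and $\Gal(k_{\ell^n}/k_{\ell^a})$ acts on it by definable maps. Put
$X_{a-1} = \emptyset$. The action on $X_n \setminus X_{n-1}$ is free. Its
quotient is definable, because a finite set of tuples in a field can be
coded by the coefficients of a polynomial. Therefore
\begin{equation}\label{divisible}
 \int_{X_n \setminus X_{n-1}} f \, d\chi \;\in\; \ell^{\,n-a}\, \Z_\ell
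\end{equation}
for every Galois-invariant continuous $f$. Taking $f=1$, we see that
$|X| = \lim \chi(X_n)$ exists, and that
$|X| \equiv \chi(X_n) \bmod \ell^{\,n+1-a}$. Zero-dimensional varieties are
counted correctly.

Now suppose that the maps $Z_j \to Y$ are defined over $k_{\ell^a}$, and
that $\sum c_j |(Z_j)_y| = 0$ for all $y \in Y(K)$. Define a
Galois-invariant continuous function on $Y_n$ by
\[ f_n(y) = \sum_j c_j\, \chi\bigl( (Z_j)_y(k_{\ell^n}) \bigr) . \]
If $a \le b \le n$ and $y \in Y_b$, then each $(Z_j)_y$ is defined over
$k_{\ell^b}$, so $f_n(y) \in \ell^{\,n+1-b}\Z_\ell$. By Equation
\ref{divisible}, the integral of $f_n$ over $Y_b \setminus Y_{b-1}$ lies in
$\ell^{\,n+1-a}\Z_\ell$. Summing over $b$ gives
\[ \sum_j c_j\, \chi((Z_j)_n) \in \ell^{\,n+1-a}\, \Z_\ell . \]
Letting $n \to \infty$, we obtain $\sum c_j |Z_j| = 0$.
\end{proof}

\appendix
\section{Review of Fields and Curves}\label{appendix}

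Throughout this appendix, $K$ is an algebraic extension of $\F_p$. Its
absolute Galois group is a closed subgroup of $\hat\Z$, which gives the
first fact.

\begin{fact}\label{galois}
The absolute Galois group of $K$ is isomorphic to $\prod_r \Z_r$, where $r$
runs over the primes not missed by $K$. So $K$ has an extension of degree
$n$ exactly when no missed prime divides $n$. This extension is unique and
cyclic, and it misses the same primes as $K$. If $K$ misses a prime, it is
infinite.
\end{fact}

The second follows from the Lang--Weil estimates \cite{LW}, applied over
large finite subfields.

\begin{fact}\label{pac}
If $K$ is infinite, every geometrically irreducible variety over $K$ has a
$K$-point.
\end{fact}

Let $N \ge 3$ be prime to $p$, and fix a primitive $N$th root of unity.
Smooth projective curves of genus $g$, equipped with a symplectic basis for
the $N$-torsion of the Jacobian, have a fine moduli space $M$ over
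$\F_p(\mu_N)$. (When $g = 1$ we also mark a point.) This is a geometrically
irreducible variety: see \cite[\S 5]{DM} for $g \ge 2$ and
\cite[Chapter 10]{KatzMazur} for $g = 1$. We use this in the following form.

\begin{fact}\label{level}
Suppose $K$ is infinite and contains $\mu_N$. Let $L/K$ be an extension of
degree $n$, and let $\gamma \in \Sp_{2g}(\Z/N)$ have order $n$. Then there
is a smooth, projective, geometrically connected curve of genus $g$ over
$K$ whose Jacobian satisfies $J[N] \subset J(L)$, with a generator of
$\Gal(L/K)$ acting on $J[N]$ as $\gamma$.
\end{fact}

\begin{proof}
The group generated by $\gamma$ acts on $M$ by changing the basis. Identify
it with $\Gal(L/K)$, and form the corresponding twist of $M$. This twist
has a $K$-point by Fact \ref{pac}. Such a point is a curve over $L$ with a
basis of $J[N]$, whose Galois conjugates are isomorphic to the same curve
with the basis changed by powers of $\gamma$. Since $N \ge 3$, these
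isomorphisms are unique, so they form a descent datum. The descended curve
has the required property.
\end{proof}

Finally, an infinite algebraic extension of $\F_p$ that misses no prime is
pseudofinite, by Facts \ref{galois} and \ref{pac} and a theorem of Ax
\cite{Ax}. So the last fact is a case of \cite[Theorem 1.1]{Johnson}, or
just ordinary counting when the field is finite. Here `definable' means
definable with parameters in the language of rings.

\begin{fact}\label{johnson}
Let $k$ be an algebraic extension of $\F_p$ that misses no prime, and let
$\ell$ be any prime. There is a map $\chi$ from definable sets over $k$ to
$\Z_\ell$ that is additive, multiplicative, invariant under definable
bijections, and equal to 1 on a point, with the following property. For
every definable map $Z \to Y$ and every $s$, the function
$y \mapsto \chi(Z_y) \bmod \ell^s$ has definable level sets, and if it has
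constant value $c$, then $\chi(Z) \equiv c\, \chi(Y) \bmod \ell^s$.
\end{fact}

\end{document}
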